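\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (#2).\ }

\title{Convergence to travelling waves and sharp front position\\
for the Fisher-KPP equation with flux-limited diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large-time behaviour of compactly supported entropy solutions to the Fisher-KPP equation with flux-limited (relativistic) diffusion is determined in every dimension and for every growth rate $k$. Solutions approach a travelling wave, and their front is located up to a bounded error. For $k$ below $k_*=((1+\sqrt5)/2)^{-5/2}$ the front lags behind the wave by an explicit multiple of $\ln t$, which differs from Bramson's. For $k=k_*$ the lag is an explicit multiple of $t^{1/3}$. For $k>k_*$ the lag is bounded and the limit profile is discontinuous. The proof uses the optimal form of an inequality by which saturated diffusion dominates a bounded drift, together with barriers for the logarithm of the density.
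\end{abstract}

\section{Introduction}
This paper is about the large-time behaviour of solutions to the Cauchy problem for
\begin{equation}\label{FL}
 \partial_t c=\nabla\cdot\left(\frac{c\nabla c}{\sqrt{c^2+|\nabla c|^2}}\right)+c\,g(c),
\end{equation}
the model case being the logistic law $g(c)=k(1-c)$. Equation \eqref{FL} contains the flux-limited (FL) diffusion of \cite{Rosenau,Brenier}. It was analysed in \cite{ACM10} as an alternative to the classical Fisher-KPP equation
\begin{equation}\label{KPP}
 \partial_t c=\Delta c+c\,g(c).
\end{equation}
In either model, $c$ is the density of a population that invades empty space. The respective velocities of dispersal are
\[
 -\frac{\nabla c}{\sqrt{c^2+|\nabla c|^2}}\qquad\text{and}\qquad-\frac{\nabla c}{c}.
\]
The first has modulus at most one, so under \eqref{FL} no growth rate can drive an invasion faster than at unit speed. Under \eqref{KPP} the density is instantly positive everywhere, and the bulk of the population advances at speed $2\sqrt k$, where $k=g(0)$.

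For \eqref{KPP}, the invasion from compactly supported data is known in detail. The speed was identified in \cite{KPP37,AW}. The solution approaches the slowest travelling wave, and its front lies at
\begin{equation}\label{Bramson}
 |x|=2\sqrt k\,t-\frac{d+2}{2\sqrt k}\ln t+O(1),
\end{equation}
see \cite{Bramson,HNRR} for $d=1$ and \cite{Gartner,Ducrot,RRR} for $d\ge2$. Logarithmic corrections for porous medium diffusion were obtained in \cite{DQZ}, and spreading speeds for doubly nonlinear diffusion in \cite{AV}.

Much less is available for \eqref{FL}. Well-posedness in the class of entropy solutions and finite speed of propagation were proved in \cite{ACM10}. Travelling waves were constructed in \cite{CGSS}: depending on the parameters, the slowest one is either smooth or ends in a jump moving at unit speed. Waves for a porous medium version of \eqref{FL} were found in \cite{CCCSS16}, where their role as attractors is explored numerically; see also the survey \cite{CCCSS15}. A similar transition from smooth to discontinuous waves occurs in a hyperbolic model \cite{BCN}. To the best of our knowledge, it has remained open, even for $d=1$, whether compactly supported solutions of \eqref{FL} approach a wave, and where their front is.

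Theorem \ref{mainthm} answers both questions for all $k>0$ and $d\ge1$. With explicit constants $k_*$, $s<1$, $\gamma$ and $\alpha$, the counterpart of \eqref{Bramson} is
\[
 |x|=O(1)+\begin{cases}st-\gamma\ln t&\text{for }k<k_*,\\ t-\alpha t^{1/3}&\text{for }k=k_*,\\ t&\text{for }k>k_*.\end{cases}
\]

Our argument has a parallel in the mechanism behind Zhigun's existence theorem for FL chemotaxis \cite{Zhigun}. There, the inequality
\begin{equation}\label{coerc}
 a(c,\xi)\cdot\xi\ge c|\xi|-c^2,\qquad a(c,\xi):=\frac{c\,\xi}{\sqrt{c^2+|\xi|^2}},
\end{equation}
is used to absorb an arbitrary drift of speed less than one at the cost of a term of order zero. Working with $\ln c$ keeps this effective down to $c=0$. Here a drift appears in a moving frame, and the growth term pays the cost. This calls for the optimal version
\begin{equation}\label{coercsharp}
 a(c,\xi)\cdot\xi\ge s\,c|\xi|-kc^2
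\end{equation}
of \eqref{coerc}. The largest admissible $s$ turns out to be the invasion speed. The three regimes reflect the cases of equality in \eqref{coercsharp} for $c>0$: it is attained with $s<1$, attained with $s=1$, or not attained.

Two obstacles separate \eqref{FL} from \eqref{KPP}. First, the diffusion operator is homogeneous of degree one but not linear. Hence there is no linearisation at $c=0$, which is what the proofs of \eqref{Bramson} rest on. We work instead with the equation for $\ln c$. Near the slope at which \eqref{coercsharp} is an equality, we build barriers by expansion; all other slopes are handled by \eqref{coercsharp} itself. Second, entropy solutions can have jumps, so neither compactness in $C^1$ nor the strong maximum principle is at hand. For $k\le k_*$ we recover both near the front from a local gradient bound.

Section \ref{prelim} recalls the facts that we take from the literature. The assumptions and the main theorem are stated in Section \ref{prset}. Section \ref{Seclog} contains \eqref{coercsharp}, an approximation by smooth solutions, and the comparison tools. The front is located for $k\le k_*$ in Section \ref{Secfront}, and the proof of the theorem is completed in Section \ref{Secconv}. The wave profile and the gradient bound are treated in two appendices.

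\section{Preliminaries}\label{prelim}
\subsection{Entropy solutions}\label{Secent}
We use the following result from \cite{ACM10}, see also \cite[Section 4]{CCCSS16}. Let $f$ be Lipschitz with $f(0)=0$. For every $0\le c_0\in L^1(\R^d)\cap L^\infty(\R^d)$, the equation $\partial_tc=\nabla\cdot a(c,\nabla c)+f(c)$ has a unique entropy solution $c\in C([0,\infty);L^1(\R^d))$ with $c(0,\cdot)=c_0$. Any two such solutions satisfy
\begin{equation}\label{L1}
 \|c(t,\cdot)-\tilde c(t,\cdot)\|_{L^1(\R^d)}\le e^{t\operatorname{Lip}(f)}\|c_0-\tilde c_0\|_{L^1(\R^d)}.
\end{equation}
The entropy inequalities arise from testing the equation with products of truncations of $c$. By the chain rule, they are equalities for a smooth positive solution with $c,\nabla c,\partial_tc\in L^\infty_{loc}([0,\infty);L^1\cap L^\infty)$, and such a solution is the entropy solution. Nothing else about this solution concept is needed.

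\subsection{Uniformly parabolic equations}\label{Secpar}
Consider $\partial_tw=\nabla\cdot\tilde\Phi(\nabla w)+\tilde H(\nabla w)+G(w)$. Suppose that $D\tilde\Phi$ is symmetric and uniformly positive definite, and that $D\tilde\Phi$, $\tilde H$, $G$ and all their derivatives are bounded. Besides the linear maximum principles, we use two classical facts \cite[Chapters III--V]{LSU}.
\begin{enumerate}
\item[(P1)] If all derivatives of $w_0\in C^\infty(\R^d)$ of positive order are bounded, then the Cauchy problem has a global smooth solution $w$, and $w-w_0$ is bounded with all its derivatives on every strip $[0,T]\times\R^d$.
\item[(P2)] If a smooth solution satisfies $|\nabla w|\le h$ in $(t-1,t]\times B_1(x)$, then each derivative of $w$ of positive order is bounded at $(t,x)$ in terms of its order, $h$, $d$ and the coefficients.
\end{enumerate}

\subsection{Further notation}
For $p\in\R^d$ or $p\in\R$ we put
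\[
 W(p):=\sqrt{1+|p|^2},\qquad \Phi(p):=\frac{p}{W(p)},\qquad H(p):=\frac{|p|^2}{W(p)},
\]
so that $a(c,\xi)=c\,\Phi(\xi/c)$ and $a(c,\xi)\cdot\xi=c^2H(\xi/c)$ for $c>0$. We write $y_+:=\max\{y,0\}$ and denote partial derivatives by subscripts where convenient. The constants $C$ and $M$ may change from line to line. They never depend on $t$, $x$, or the approximation index $n$.

\section{Problem setting and main result}\label{prset}
For $d\ge1$ we consider
\begin{subequations}\label{CP}
\begin{alignat}{2}
 &\partial_tc=\nabla\cdot a(c,\nabla c)+c\,g(c)&&\qquad\text{in }(0,\infty)\times\R^d,\label{CPa}\\
 &c(0,\cdot)=c_0&&\qquad\text{in }\R^d,
\end{alignat}
\end{subequations}
under the assumptions
\begin{align}
 &g\in C^\infty([0,1]),\qquad g'<0\text{ in }[0,1],\qquad g(1)=0,\qquad k:=g(0),\label{assg}\\
 &c_0:\R^d\to[0,1]\text{ is lower semicontinuous},\qquad K:=\overline{\{c_0>0\}}\text{ is compact and nonempty}.\label{assc}
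\end{align}
The reaction term is extended by zero outside $[0,1]$. Continuous data and characteristic functions of bounded open sets are both admissible.

\begin{Remark}
The model with diffusion coefficient $D_c$, maximal speed $V$ and growth rate $r$ has the flux $D_cc\nabla c/\sqrt{c^2+D_c^2V^{-2}|\nabla c|^2}$. Measuring time in units of $D_c/V^2$ and length in units of $D_c/V$ turns it into \eqref{CP} with $k=rD_c/V^2$.
\end{Remark}

\begin{Definition}[Speed and position of the front]\label{DefX}
Let $\varphi:=(1+\sqrt5)/2$, $q_*:=\varphi^{-1/2}$ and $k_*:=\varphi^{-5/2}\approx0.3003$. For $k\le k_*$, define $q\in(0,q_*]$ and $s\in(0,1]$ by
\[
 \frac{q^2}{(1+q^2)^{3/2}}=k,\qquad s:=\frac{q(2+q^2)}{(1+q^2)^{3/2}}.
\]
For $k>k_*$ let $s:=1$. Set
\[
 X(t):=\begin{cases}st-\gamma\ln t&\text{for }k<k_*,\\ t-\alpha t^{1/3}&\text{for }k=k_*,\end{cases}
\]
where
\[
 \gamma:=\frac{1+q^2}{q}\left(\frac3{2-q^2}+\frac{d-1}{2+q^2}\right),\qquad
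 \alpha:=\left(3\pi^2\Big(1+\frac1{\sqrt5}\Big)\right)^{1/3}.
\]
\end{Definition}
Lemma \ref{Lemdom} shows that $q$ is well defined and that $s<1$ precisely when $k<k_*$.

For a unit vector $e$, the function $\exp\Psi(x\cdot e-st)$ solves \eqref{CPa} if
\begin{equation}\label{ODE}
 \Psi'=-p,\qquad (\Phi(p))'=g(e^\Psi)+H(p)-sp.
\end{equation}
By Lemma \ref{Lemwave}, up to translation there is exactly one nonzero maximal solution of \eqref{ODE} that has $\Psi\le0$ and tends to $(0,0)$ at $-\infty$. It is global for $k\le k_*$. For $k>k_*$ it ends at a finite point, where $\Psi$ is finite and has infinite slope.

\begin{Definition}[Wave profile]\label{DefU}
For $k\le k_*$ let $U:=e^\Psi$, normalised by $U(0)=1/2$. For $k>k_*$ place the endpoint at $0$, and let $U:=e^\Psi$ in $(-\infty,0]$ and $U:=0$ in $(0,\infty)$.
\end{Definition}

\begin{Theorem}[Large-time behaviour for \eqref{CP}]\label{mainthm}
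Assume \eqref{assg} and \eqref{assc}, and let $c$ be the entropy solution to \eqref{CP}.
\begin{enumerate}
\item[(1)] If $k\le k_*$, then there is a bounded function $\xi:[1,\infty)\times\mathbb S^{d-1}\to\R$ such that
\[
 \esssup_{x\in\R^d}\left|c(t,x)-U\left(|x|-X(t)-\xi\Big(t,\frac x{|x|}\Big)\right)\right|\underset{t\to\infty}{\to}0.
\]
\item[(2)] If $k>k_*$, then for every $\varepsilon>0$
\[
 \esssup_{|\dist(x,K)-t|\ge\varepsilon}\big|c(t,x)-U(\dist(x,K)-t)\big|\underset{t\to\infty}{\to}0.
\]
\end{enumerate}
\end{Theorem}
The proof is given in Section \ref{Secconv}, after the barriers have been constructed.

\begin{Remark}
\begin{enumerate}
\item As $k\to0$ we have $s\sim2\sqrt k$ and $\gamma\sim(d+2)/(2\sqrt k)$, in agreement with \eqref{Bramson}. For $d=1$ and $0<k<k_*$, however, $q\gamma=3(1+q^2)/(2-q^2)>3/2$. Thus the value $3/2$, which is universal for pulled fronts of equations that can be linearised \cite{EvS}, does not apply here.
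\item In case (2) the limit, including its position, depends on $c_0$ only through $K$. Curvature causes no delay in this case.
\item We do not prove that $\xi(t,\cdot)$ converges. Neither the porous medium version from \cite{CCCSS16} nor a coupling to chemotaxis is covered.
\end{enumerate}
\end{Remark}

\section{The equation for \texorpdfstring{$\ln c$}{ln c}}\label{Seclog}
For a smooth positive $c$ and $w=\ln c$, equation \eqref{CPa} reads
\begin{equation}\label{eqw}
 \cN[w]:=\partial_tw-\nabla\cdot\Phi(\nabla w)-H(\nabla w)=g(e^w).
\end{equation}
Note that $\cN$ is unchanged when a constant is added to its argument.

\subsection{Domination of a drift}
The next lemma contains \eqref{coercsharp} and quantifies its strictness away from the slope $q$.

\begin{Lemma}\label{Lemdom}
Let $k\le k_*$. Then $q$ is well defined, $s\le1$, and $s=1$ only for $k=k_*$. The function
\[
 F(p):=H(p)+k-sp,\qquad p\ge0,
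\]
is nonnegative and satisfies $F(q)=F'(q)=0<F''(q)$. For each $\delta\in(0,q)$ there is $\eta>0$ such that
\begin{equation}\label{dom}
 H(p)+k-\tilde sp\ge\eta\qquad\text{whenever }p\ge0,\quad|p-q|\ge\delta,\quad\tilde s\le\min\{1,s+\eta\}.
\end{equation}
In particular, $H(p)+k_*\ge p$ for all $p\ge0$.
\end{Lemma}
\begin{proof}
Direct computation gives
\[
 H'=\frac{p(2+p^2)}{W^3},\qquad H''=\frac{2-p^2}{W^5},\qquad pH'-H=\frac{p^2}{W^3},\qquad (H')^2-1=\frac{p^4+p^2-1}{W^6}.
\]
The positive root of $p^4+p^2-1$ is $q_*<1$. On $[0,q_*]$, therefore, $H'$ increases from $0$ to $1$ and $pH'-H$ increases from $0$ to $k_*$. On $(q_*,\infty)$ we have $H'>1$. Hence $q$ is well defined, $s=H'(q)$, and $F(q)=0$. Moreover, $F'<0$ in $[0,q)$ and $F'>0$ in $(q,\infty)$.

For $\tilde s\le1$ the left-hand side of \eqref{dom} increases in $p\ge q_*$, so it suffices to consider $p\le2$. There it is at least $\min F(q\pm\delta)-2\eta$. We take $\eta:=\frac13\min F(q\pm\delta)$.
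\end{proof}

\subsection{Smooth approximations}
Let $\hat K$ be the convex hull of $K$, $h_K(e):=\max_{x\in K}x\cdot e$ and $R_0:=\max_{x\in K}|x|$. Fix $x_*\in K$ and standard mollifiers $\rho_n$ supported in $B_{1/n}(0)$, and set
\[
 c_{0n}(x):=\Big(1-\frac1n\Big)(c_0*\rho_n)(x)+\frac1n\exp\big(-nW(x-x_*)\big).
\]
Then $0<c_{0n}\le\min\{1,e^{1-n\dist(\cdot,K)}\}$ and $c_{0n}\to c_0$ in $L^1(\R^d)$. All derivatives of $\ln c_{0n}$ of positive order are bounded.

\begin{Lemma}\label{Lemappr}
Equation \eqref{eqw} has a global smooth solution $w_n\le0$ with $w_n(0,\cdot)=\ln c_{0n}$. We have $e^{w_n(t,\cdot)}\to c(t,\cdot)$ in $L^1(\R^d)$ for every $t\ge0$, and
\begin{equation}\label{expo}
 w_n(t,x)\le1+(H(p)+k)t-p\dist(x,\hat K)\qquad\text{for }0\le p\le n.
\end{equation}
In particular,
\begin{equation}\label{cone}
 w_n(t,x)\le1+kt-n\big(\dist(x,\hat K)-t\big).
\end{equation}
\end{Lemma}
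\begin{proof}
Modify $\Phi$ and $H$ for $|p|>\|\nabla\ln c_{0n}\|_{L^\infty}+1$, and extend $w\mapsto g(e^w)$ to a nonincreasing function on $\R$, so that (P1) applies. The solution is nonpositive by comparison with $0$. Each of its directional derivatives in space solves a linear equation whose zero-order coefficient is nonpositive. Hence $|\nabla w_n|\le\|\nabla\ln c_{0n}\|_{L^\infty}$, and the modifications are never active. By Section \ref{Secent}, $e^{w_n}$ is an entropy solution, and \eqref{L1} gives the convergence.

For $|e|=1$, the affine function $v=1+(H(p)+k)t-p(x\cdot e-h_K(e))$ satisfies $\cN[v]=k$ and $v(0,\cdot)\ge\ln c_{0n}$. The difference $w_n-v$ grows at most linearly and is a subsolution of a linear equation with coefficients bounded on strips, so $w_n\le v$. Optimising over $e$ gives \eqref{expo} for $x\notin\hat K$, and for $x\in\hat K$ it is trivial. Finally, \eqref{cone} follows from $H(n)\le n$.
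\end{proof}

\subsection{Comparison and elementary barriers}
Let $Q\subset[t_0,t_1]\times\R^d$ be compact, where $t_0\ge0$, and let $v\in C(Q)$. We call $(t,x)\in Q$ a \emph{regular point} if $t>t_0$, $Q$ contains a neighbourhood of $(t,x)$ relative to $(-\infty,t_1]\times\R^d$, and $v$ is smooth there. We call it an \emph{edge point} if, along some straight line through $x$, the function $v(t,\cdot)$ has a convex corner at $x$ or rises from $x$ into $Q$ with infinite slope.

\begin{Lemma}[Comparison]\label{Lemcomp}\leavevmode
\begin{enumerate}
\item[(1)] Let $v\le0$. Suppose that every point of $Q$ where $v>w_n$ is an edge point or a regular point with $\cN[v]\le g(e^v)$. Then $v\le w_n$ in $Q$.
\item[(2)] Suppose that every point of $Q$ where $v<w_n$ is a regular point with $\cN[v]\ge g(e^v)$. Then $v\ge w_n$ in $Q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In case (1), suppose that $v-w_n$ has a positive maximum. Since $w_n$ is smooth, it is not attained at an edge point. At a regular maximum point we have $\nabla v=\nabla w_n$, $D^2v\le D^2w_n$ and $\partial_tv\ge\partial_tw_n$. Hence $g(e^v)\ge\cN[v]\ge g(e^{w_n})$, which contradicts $g'<0$. Case (2) is analogous.
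\end{proof}
In (2) only points with $v<0$ matter, and $\cN[v]\ge k$ is sufficient there.

\begin{Lemma}\label{Lemelem}\leavevmode
\begin{enumerate}
\item[(1)] Let $c_0(x_0)>0$ and $T>0$. There is $M$ such that $w_n(T,\cdot)\ge-M$ in $\overline B_T(x_0)$ for all large $n$.
\item[(2)] For $M>\varepsilon>0$ there are $\rho,T>0$ with the following property: if $w_n(t_0,\cdot)\ge-M$ in a ball $\overline B_\rho(x_0)$, then $w_n(t_0+T,x_0)\ge-\varepsilon$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By \eqref{assc}, there are $\rho,M_0>0$ with $\ln c_{0n}\ge-M_0$ in $\overline B_\rho(x_0)$ for large $n$. For $|x-x_0|\le t+\rho$ put
\[
 \sigma:=\sqrt{(t+\rho)^2-|x-x_0|^2},\qquad v:=\sigma-\rho-M_0-(1+d/\rho)t\le0.
\]
Then $\Phi(\nabla v)=-(x-x_0)/(t+\rho)$ and $\cN[v]=\frac{\sigma+d}{t+\rho}-1-\frac d\rho\le0$. The lateral boundary consists of edge points, so Lemma \ref{Lemcomp}(1) applies.

(2) Let $m:=g(e^{-\varepsilon})/2$, $\rho:=d/m$ and $T:=(M-\varepsilon)/m$. On $[t_0,t_0+T]\times\overline B_\rho(x_0)$ take
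\[
 v:=-M+m(t-t_0)+\sqrt{\rho^2-|x-x_0|^2}-\rho\le-\varepsilon.
\]
Then $\cN[v]\le m+d/\rho\le g(e^v)$, and we conclude in the same way.
\end{proof}

\section{Position of the front for \texorpdfstring{$k\le k_*$}{k <= k*}}\label{Secfront}
Throughout this section $k\le k_*$. We set
\[
 D:=\Phi'(q)=(1+q^2)^{-3/2},\qquad\beta:=\frac12F''(q),\qquad\mu:=\frac D\beta=\frac{2(1+q^2)}{2-q^2},
\]
and $\Theta(y):=-qy_++\mu\ln(1+y_+)$. The constants in Definition \ref{DefX} satisfy
\begin{equation}\label{consts}
 q\gamma=\frac{3\mu}2+\frac{(d-1)\Phi(q)}s\quad\text{for }k<k_*,\qquad\qquad q\alpha^3=3\pi^2D\mu\quad\text{for }k=k_*.
\end{equation}
For the second identity, note that $D=\varphi^{-3/2}$ and $\mu=2\varphi^2/\sqrt5$ when $k=k_*$.

Our barriers have the form
\begin{equation}\label{ansatz}
 v=-qy+\psi(t,y),\qquad y:=r-X(t),\qquad r:=|x|.
\end{equation}
With $z:=\psi_y$ and $|z|\le q/2$, we have
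\begin{equation}\label{radial}
 \cN[v]-k=\psi_t-(s-X')(q-z)+\frac{d-1}r\Phi(q-z)-\Phi'(q-z)\psi_{yy}-F(q-z).
\end{equation}
For some constants $D_1,\beta_1\in\R$,
\begin{equation}\label{taylor}
 \Phi'(q-z)=D+D_1z+O(z^2),\qquad F(q-z)=\beta z^2+\beta_1z^3+O(z^4).
\end{equation}

\subsection{Subsolutions on annuli}
The expansion \eqref{taylor} produces subsolutions only on annuli. Thanks to \eqref{dom}, no information about $w_n$ on the boundary of the annulus is required.

\begin{Lemma}\label{Lemcap}
Let $v=v(t,r)$ be smooth and bounded above for large $t$ and $r_-(t)\le r\le r_+(t)$, where $r_-<r_+$ are smooth. Assume that $\cN[v]\le k-\varepsilon e^v$ for some $\varepsilon>0$, that $r_\pm'\le1$, and that, as $t\to\infty$,
\[
 r_\pm'\to s,\qquad\frac d{dt}v(t,r_\pm(t))\to0,\qquad\limsup v_r(t,r_+(t))<-q<\liminf v_r(t,r_-(t)).
\]
Let $c_0(x_0)>0$. Then there are $t_0,T,M$ such that for all large $n$
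\[
 w_n(t+T,x_0+x)\ge v\big(t,\max\{|x|,r_-(t)\}\big)-M\qquad\text{for }t\ge t_0,\ |x|\le r_+(t).
\]
\end{Lemma}
\begin{proof}
Choose $\delta\in(0,q)$ such that $v_r(t,r_+)<-q-\delta$ and $v_r(t,r_-)>-q+\delta$ for large $t$. Take $\eta$ from \eqref{dom}. We use two concave profiles with $\omega_\pm(0)=0$:
\begin{itemize}
\item $\omega_-$ is smooth on $(-\infty,0]$ and constant near $-\infty$, with $\omega_-'(0)=-q+\delta$ and $\omega_-''\ge-\eta/2$;
\item $\omega_+$ is defined on an interval $[0,\ell]$, and its graph is an arc of a circle of radius $2/\eta$, with $\omega_+'(0)=-q-\delta$ and $\omega_+'(\ell-)=-\infty$.
\end{itemize}
Both satisfy $(\Phi(\omega_\pm'))'\ge-\eta/2$, and $p:=-\omega_\pm'\ge0$ obeys $|p-q|\ge\delta$.

Extend $v$ to the ball $r\le r_+(t)+\ell$ by $v(t,r_\pm(t))+\omega_\pm(r-r_\pm(t))$. The extension is bounded above. For large $t$ it does not depend on $x$ in $\{r\le r_-(t)/2\}$. On the two added parts, \eqref{dom} gives
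\[
 \cN[v]\le\frac d{dt}v(t,r_\pm(t))+r_\pm'p-H(p)+\frac\eta2+\frac{2(d-1)}{r_-(t)}\le k-\frac\eta4\qquad\text{for }t\ge t_0,
\]
provided that $t_0$ is large. Since $g(u)\ge k-Cu$, it follows for large $M$ that $v-M\le0$ and that $\cN[v-M]\le g(e^{v-M})$ at all regular points.

The radial derivative of $v$ jumps upwards at $r=r_\pm(t)$ and equals $-\infty$ at $r=r_+(t)+\ell$. These three spheres thus consist of edge points. Finally, let $T:=r_+(t_0)+\ell$. By Lemma \ref{Lemelem}(1), we can enlarge $M$ so that $v(t_0,\cdot)-M\le w_n(t_0+T,x_0+\cdot)$. Lemma \ref{Lemcomp}(1) completes the proof.
\end{proof}

\subsection{Barriers for \texorpdfstring{$k<k_*$}{k < k*}}
\begin{Lemma}\label{Lemsub}
Let $k<k_*$, $Y:=t^{3/5}$ and $\psi_0:=\mu\ln y-\frac{y^2}{4\beta t}$. There are $B,y_0,t_0$ such that the functions
\begin{alignat*}{2}
 \psi^+&:=\psi_0+y^{-1/2}+\frac{y^2}{Y^2}-Bt^{-1/5},&\qquad&y_0\le y\le t^{2/3},\\
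 \psi^-&:=\psi_0-y^{-1/2}+2\mu\ln\Big(1-\frac{y^2}{Y^2}\Big)+Bt^{-1/5},&&y_0\le y\le Y-y_0,
\end{alignat*}
define through \eqref{ansatz}, for $t\ge t_0$, a function $v^+$ with $\cN[v^+]\ge k$ and a function $v^-$ that satisfies the assumptions of Lemma \ref{Lemcap}.
\end{Lemma}
\begin{proof}
In Steps 1--3, the constants $C$ do not depend on $y_0$ or $t_0$.

\step{1}{Expansion}
We have $s-X'=\gamma/t$ and $1/r=1/(st)+O(t^{-4/3})$. By \eqref{consts}, \eqref{radial} and \eqref{taylor},
\[
 \cN[v]-k=\psi_t-\frac{3\mu}{2t}-D\psi_{yy}-\beta\psi_y^2+E,\qquad
 |E|\le C\Big(|z||\psi_{yy}|+|z|^3+\frac{|z|}t+t^{-4/3}\Big).
\]
The explicit terms cancel for $\psi=\psi_0$. Hence, for $\psi=\psi_0+\theta$,
\begin{equation}\label{lin}
 \cN[v]-k=\cL\theta-\beta\theta_y^2+E,\qquad
 \cL\theta:=\theta_t+\frac yt\theta_y-D\Big(\theta_{yy}+\frac2y\theta_y\Big).
\end{equation}
Distinguishing the cases $y^2\le Dt/4$ and $y^2>Dt/4$, we find
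\begin{equation}\label{half}
 \cL(y^{-1/2})=\frac D4y^{-5/2}-\frac{y^{-1/2}}{2t}\ge\frac D8y^{-5/2}-Ct^{-5/4}.
\end{equation}
Put $b_1:=1/y+y/t$ and $J:=1+y^2/t$. For $y\le t^{2/3}$ we have
\begin{equation}\label{b1}
 t^{-1}\le b_1^2,\qquad b_1^3\le4y^{-3}+4t^{-4/3}J.
\end{equation}

\step{2}{Supersolution}
For $\psi^+$ we have $|z|\le Cb_1$ and $|\psi_{yy}|\le Cb_1^2$, as well as $\theta_y^2\le C(y^{-3}+t^{-7/5}J)$. If $B\ge5(6D+1)$, then
\[
 \cL\Big(\frac{y^2}{Y^2}-Bt^{-1/5}\Big)=t^{-6/5}\Big(\frac45\frac{y^2}t-6D+\frac B5\Big)\ge\frac45t^{-6/5}J.
\]
Together with \eqref{lin}--\eqref{b1}, this yields
\[
 \cN[v^+]-k\ge\frac D8y^{-5/2}+\frac45t^{-6/5}J-C\big(y^{-3}+t^{-5/4}J\big)\ge0
\]
for large $y_0$ and $t_0$.

\step{3}{Subsolution}
Let $\zeta:=2\mu\ln(1-y^2/Y^2)$ and
\[
 b_2:=-\zeta_y=\frac{4\mu y}{Y^2-y^2}\in\Big(0,\frac{2\mu}{y_0}\Big].
\]
Then $\zeta_t=\frac{3y}{5t}b_2$ and $\zeta_{yy}=-\frac{b_2}y-\frac{b_2^2}{2\mu}$, so that
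\[
 \cL\zeta=-\frac{b_2}y\Big(\frac25\frac{y^2}t-3D\Big)+\frac\beta2b_2^2.
\]
We always have $b_2/y\ge4\mu t^{-6/5}$. Where the bracket is negative, we also have $b_2/y\le8\mu t^{-6/5}$ for large $t$. If $B\ge5\mu(24D+1)$, it follows that
\[
 \cL(\zeta+Bt^{-1/5})\le-\mu t^{-6/5}J+\frac\beta2b_2^2.
\]
Moreover, $\theta_y=\frac12y^{-3/2}-b_2$ gives $\theta_y^2\ge\frac34b_2^2-Cy^{-3}$. Finally, $|z|\le C(b_1+b_2)$ and $|\psi_{yy}|\le C(b_1+b_2)^2$. Therefore
\[
 \cN[v^-]-k\le-\frac D8y^{-5/2}-\mu t^{-6/5}J-\frac\beta4b_2^2+C\big(y^{-3}+t^{-5/4}J+b_2^3\big)\le-\frac D{16}y^{-5/2}
\]
for large $y_0$ and $t_0$.

\step{4}{Remaining assumptions}
We have $e^{v^-}\le Cy^\mu e^{-qy}\le Cy^{-5/2}$. Thus $v^-$ is bounded above and $\cN[v^-]\le k-\varepsilon e^{v^-}$ for some $\varepsilon>0$. The radii $r_-=X+y_0$ and $r_+=X+Y-y_0$ satisfy $r_\pm'\to s<1$, and the formula for $\psi^-$ gives $\frac d{dt}v^-(t,r_\pm(t))=O(t^{-2/5})$. As $t\to\infty$, $z$ tends to $\mu/y_0+\frac12y_0^{-3/2}>0$ at $r_-$ and to $-2\mu/y_0<0$ at $r_+$.
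\end{proof}

\subsection{Barriers for \texorpdfstring{$k=k_*$}{k = k*}}
For $k=k_*$ the wave is exactly as fast as the boundary of the support. The tail of the solution is confined to the layer between the two, whose width is $L:=\alpha t^{1/3}$. Accordingly, the Gaussian in $\psi_0$ is replaced by
\[
 S(t,y):=\frac L\pi\sin\frac{\pi y}L.
\]

\begin{Lemma}\label{Lemcrit}
Let $k=k_*$ and $\kappa:=\beta_1\mu^3-D_1\mu^2$. There are $A,y_0,t_0$ such that the functions
\[
 \psi^\pm:=\mu\ln S+\theta^\pm,\qquad
 \theta^\pm:=-\frac\kappa D\int_{y_0}^y\frac{\ln S}{S^2}(t,y')\,dy'\mp\big(AS^{-1}+S^{-3/2}\big),\qquad y_0\le y\le L-y_0,
\]
define through \eqref{ansatz}, for $t\ge t_0$, a function $v^+$ with $\cN[v^+]\ge k$ and a function $v^-$ that satisfies the assumptions of Lemma \ref{Lemcap}. The functions $\theta^\pm$ are bounded. All this remains true if a positive constant is added to $X$.
\end{Lemma}
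\begin{proof}
Let $A\ge1$. Since $S\ge\frac2\pi\min\{y,L-y\}$, we can take $y_0$ so large that $S\ge3$ and $\Lambda:=A+\ln S\le S$. In Steps 1 and 2, the constants do not depend on $A$ or $y_0$.

\step{1}{Size of the terms}
We have $S\le\min\{y,L/\pi\}$ and, using \eqref{consts} for the last identity,
\[
 S_y^2=1-\frac{\pi^2S^2}{L^2},\qquad S_{yy}=-\frac{\pi^2S}{L^2},\qquad S_t=\frac{L'}L(S-yS_y),\qquad qL'=\frac{\pi^2D\mu}{L^2}.
\]
In particular, $(\ln S)_{yy}=-S^{-2}$. Next,
\begin{equation}\label{thetay}
 S^2\theta^\pm_y=-\frac\kappa D\ln S\pm S_y\Big(A+\frac32S^{-1/2}\Big).
\end{equation}
Hence $|\theta^\pm_y|\le C\Lambda S^{-2}$ and $|\theta^\pm_{yy}|\le C\Lambda S^{-3}$. Consequently, $|z|\le C/S$ and $|\psi^\pm_{yy}|\le C/S^2$.

Let $j(S):=S^{-2}\ln S$. Its integral over $[y_0,L-y_0]$ is at most $C$, so $\theta^\pm$ is bounded. Integration by parts gives
\[
 \partial_t\int_{y_0}^yj(S)\,dy'=\frac{L'}L\left(\int_{y_0}^y\big(Sj'(S)+j(S)\big)\,dy'-\big[y'j(S)\big]_{y'=y_0}^{y}\right)=O\Big(\frac{L'}S\Big).
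\]
Using also $|S_t|\le2L'$ and $1/r\le2/t\le CL^{-3}$, we obtain
\begin{equation}\label{small}
 |\psi^\pm_t|+L'|z|+\frac1r\le\frac C{L^2S}.
\end{equation}

\step{2}{Cancellations}
Since $\beta\mu=D$, the terms of second and third order in $\Phi'(q-z)\psi_{yy}+F(q-z)$ are
\begin{align*}
 D\psi^\pm_{yy}+\beta z^2&=-qL'+\frac D{S^2}\big(S^2\theta^\pm_y\big)_y+O\Big(\frac{\Lambda^2}{S^4}\Big),\\
 D_1z\psi^\pm_{yy}+\beta_1z^3&=\kappa\frac{S_y}{S^3}+O\Big(\frac1{L^2S}+\frac\Lambda{S^4}\Big).
\end{align*}
The terms of higher order are $O(S^{-4})$. Differentiating \eqref{thetay}, we get
\[
 \frac D{S^2}\big(S^2\theta^\pm_y\big)_y=-\kappa\frac{S_y}{S^3}\mp D\left(\frac{\pi^2A}{L^2S}+S^{-7/2}\Big(\frac32\frac{\pi^2S^2}{L^2}+\frac34S_y^2\Big)\right).
\]
Insert these expressions into \eqref{radial}, where $s-X'=L'$. The terms $qL'$ and $\kappa S_y/S^3$ cancel, and \eqref{small} leaves
\[
 \pm\big(\cN[v^\pm]-k\big)\ge\frac{D\pi^2A-C}{L^2S}+\frac{3D}4S^{-7/2}-C\frac{\Lambda^2}{S^4}.
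\]
Fix $A$ so that the first term is nonnegative. Then fix $y_0$ so large that the right-hand side is at least $\frac D2S^{-7/2}\ge\frac D2y^{-7/2}$. Adding a positive constant to $X$ only increases $r$, which does not affect these estimates.

\step{3}{Remaining assumptions}
We have $e^{v^-}\le Cy^\mu e^{-qy}\le Cy^{-7/2}$. Thus $v^-$ is bounded above and $\cN[v^-]\le k-\varepsilon e^{v^-}$ for some $\varepsilon>0$. The radii are $r_-=t-L+y_0$ and $r_+=t-y_0$, so $r_\pm'\le1$ and $r_\pm'\to1$. By \eqref{small}, $\frac d{dt}v^-(t,r_\pm(t))=O(L^{-2})$. As $t\to\infty$, $z$ tends at $r_\pm$ to $\mp\mu/y_0+O((A+\ln y_0)y_0^{-2})$. This has the required sign if $y_0$ was chosen large enough.
\end{proof}

\subsection{Two-sided bounds}
\begin{Theorem}[Position of the front]\label{thmfront}
Let $k\le k_*$ and $y=|x|-X(t)$. There are $M$ and $t_0$ such that, for every $t_1>t_0$ and all $n$ beyond a threshold depending on $t_1$, the following holds for $t\in[t_0,t_1]$:
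\begin{subequations}
\begin{alignat}{2}
 &|w_n-\Theta(y)|\le M&&\qquad\text{if }y\le t^{1/4},\label{trap}\\
 &w_n\le M-\tfrac q2y&&\qquad\text{if }y\ge t^{1/4}.\label{far}
\end{alignat}
\end{subequations}
\end{Theorem}
\begin{proof}
All four barriers equal $\Theta(y)+O(1)$ for $y_0\le y\le2t^{1/4}$ and large $t$. Since $\Theta$ and $X$ are Lipschitz for $t\ge1$, bounded shifts in $t$ or $x$ only change $M$. The lower bound in \eqref{trap} thus follows from Lemmas \ref{Lemcap}--\ref{Lemcrit}. The upper bound is trivial wherever $y$ is bounded above by a constant, because $w_n\le0$.

\step{1}{Upper bounds for $k<k_*$}
Choose $M$ such that $v^++M\ge0$ for $t=t_0$ and for $y=y_0$. By \eqref{expo},
\begin{equation}\label{expo2}
 w_n\le F(p)t-py+C\ln t\qquad\text{for }0\le p\le2\le n,\quad t\ge2.
\end{equation}
At $y=t^{2/3}$ we take $p=q+y/(2\beta t)$ and get $w_n\le-qy-\frac{y^2}{4\beta t}+C\ln t$. For large $t_0$ this is less than $v^+$, since $y^2/Y^2=t^{2/15}$ there. By Lemma \ref{Lemcomp}(2), $w_n\le v^++M$, which gives \eqref{trap}. Taking $p=q$ in \eqref{expo2} gives \eqref{far}.

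\step{2}{Upper bounds for $k=k_*$}
We use $v^+$ with $X$ replaced by $X+y_0+R_0+1$, so that its outer boundary is $|x|=t+R_0+1$. Choose $M$ such that $v^++M\ge0$ for $t=t_0$ and on the inner boundary. On the outer boundary, \eqref{cone} gives $w_n\le1+kt_1-n\le v^++M$ for large $n$. Hence $w_n\le v^++M$ by Lemma \ref{Lemcomp}(2). This proves \eqref{trap}, and also \eqref{far} for $|x|\le t+R_0+1$. For larger $|x|$, \eqref{far} follows from \eqref{cone} when $n$ is large.
\end{proof}

\section{Convergence to the travelling wave}\label{Secconv}
\begin{proof}[Proof of Theorem \ref{mainthm}]
Steps 1--3 deal with $k\le k_*$, and Steps 4 and 5 with $k>k_*$.

\step{1}{Regularity near the front}
Let $y=|x|-X(t)$. By \eqref{trap}, in the region $y\le t^{1/4}$ the values of $w_n(t,\cdot)$ at points at most a unit distance apart differ by at most $h:=2M+q+\mu+1$. For large $t$, Lemma \ref{Lemgrad} then gives $|\nabla w_n|\le3h$ where $y\le\frac12t^{1/4}$. By (P2), every derivative of $w_n$ of positive order is bounded where $y\le\frac14t^{1/4}$, independently of $n$ and $t_1$.

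Let $n\to\infty$. In the latter region, $w:=\ln c$ is smooth, has bounded derivatives of every positive order, and satisfies \eqref{trap}. Moreover,
\begin{equation}\label{tails}
 c\to1\quad\text{as }y\to-\infty,\qquad c\to0\quad\text{as }y\to+\infty,\qquad\text{uniformly for large }t.
\end{equation}
The second limit follows from Theorem \ref{thmfront}. The first follows from Lemma \ref{Lemelem}(2), since $w_n\ge-M$ for $y\le0$.

\step{2}{Limits at large times are waves}
Let $t_j\to\infty$, and let $e_j\to e$ be unit vectors. Along a subsequence, the functions $w(t_j+t,X(t_j)e_j+x)$ converge in $C^\infty_{loc}(\R^{1+d})$ to a solution $w_\infty\le0$ of \eqref{eqw} with bounded derivatives. In this step we write $y:=x\cdot e-st$. Then $|w_\infty-\Theta(y)|\le M$, and $w_\infty\to0$ as $y\to-\infty$.

Take $V\in\R^{1+d}$ with $y(V)=0$, and set
\[
 m:=\sup_{\R^{1+d}}\big(w_\infty-w_\infty(\cdot+V)\big)\le2M.
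\]
Suppose that $m>0$, and let $(Z_i)$ be a maximising sequence. After passing to a subsequence, one of two cases occurs.

If $y(Z_i)$ is bounded above, then $w_\infty(\cdot+Z_i)$ converges along a subsequence to a solution $\hat w$ of \eqref{eqw}. The difference $\hat w-\hat w(\cdot+V)$ has a positive maximum at the origin. As in the proof of Lemma \ref{Lemcomp}, this contradicts $g'<0$.

If $y(Z_i)\to\infty$, then $w_\infty(\cdot+Z_i)-w_\infty(Z_i)$ converges along a subsequence to a function $\hat w$ with bounded derivatives, $\cN[\hat w]=k$ and $|\hat w+qy|\le2M$. The difference $\hat w-\hat w(\cdot+V)$ solves a linear uniformly parabolic equation without zero-order term and attains its maximum $m$ at the origin. By the strong maximum principle, it equals $m$ in $\{t\le0\}$. Given an integer $N\ge1$, choose $Z$ such that $Z,Z+V,\dots,Z+NV$ all lie in $\{t\le0\}$. Then $Nm=\hat w(Z)-\hat w(Z+NV)\le4M$, which is false for large $N$.

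Hence $m\le0$. The same holds for $-V$, so $w_\infty$ is a function of $y$ alone. This function is nonpositive, nonconstant, and solves \eqref{ODE}. It tends to $0$ at $-\infty$, and so does its derivative, because the second derivative is bounded. By Lemma \ref{Lemwave}, it is a translate of $\Psi$.

\step{3}{Proof of (1)}
For large $t$, let $X(t)+\xi(t,e)$ be the smallest $r\ge0$ with $c(t,re)=1/2$; for the remaining $t$ put $\xi:=0$. By Step 1, $\xi$ is well defined and bounded. Since $U$ is strictly decreasing and $U(0)=1/2$, Step 2 shows that
\[
 c\big(t,(X(t)+\xi(t,e)+y)e\big)\to U(y)\qquad\text{as }t\to\infty,
\]
uniformly in $e$ and locally uniformly in $y$. Together with \eqref{tails}, this proves (1).

\step{4}{Barriers for $k>k_*$}
Now $U\ge U(0)>0$ in $(-\infty,0]$. Put $\nu:=U(0)\min|g'|$. On that half-line, for $\lambda\ge0$,
\begin{equation}\label{gap}
 g(Ue^{-\lambda})-g(U)\ge\nu(1-e^{-\lambda}),\qquad\quad g(U)-g(Ue^\lambda)\ge\nu\lambda\quad\text{if }Ue^\lambda\le1.
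\end{equation}

For the upper bound, fix $\delta>0$ and a unit vector $e$. On $\{\dist(x,\hat K)\le t+\delta\}$ consider the smooth function
\[
 v:=\Psi\big(x\cdot e-h_K(e)-t-2\delta\big)+|\Psi(0)|e^{-\nu t}.
\]
By \eqref{ODE} and \eqref{gap}, $\cN[v]\ge g(e^v)$ wherever $v<0$. Also $v\ge0$ at $t=0$. On any finite time interval, \eqref{cone} gives $w_n\le v$ on the lateral boundary for large $n$. We apply Lemma \ref{Lemcomp}(2), let $n\to\infty$, and optimise over a countable dense set of $e$. This gives
\begin{equation}\label{up}
 c(t,x)\le(1+Ce^{-\nu t})\,U\big(\dist(x,\hat K)-t-2\delta\big)\qquad\text{for a.a. }x\text{ with }0<\dist(x,\hat K)\le t.
\end{equation}
By \eqref{cone}, $c=0$ a.e. where $\dist(x,\hat K)>t$.

For the lower bound, let $c_0(x_0)>0$. Take $\varrho\in C^\infty(\R^d)$ with $\varrho(x)=|x|$ for $|x|\ge1$ and $0\le\varrho\le1$ elsewhere. For $t\ge2$ and $|x-x_0|\le t$ put
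\[
 v:=\Psi\big(\varrho(x-x_0)-t\big)-\lambda(t).
\]
We claim that $\cN[v]\le g(e^\Psi)+C/t-\lambda'$. For $|x-x_0|\ge t/2$, the only term in addition to those in \eqref{ODE} is the curvature term, which is at most $2(d-1)/t$. For $|x-x_0|\le t/2$, the claim holds because $\Psi'$ and $\Psi''$ are exponentially small in $t$.

Let $\lambda$ solve $\lambda'=C/t-\nu(1-e^{-\lambda})$ with $\lambda(2)=M>0$, where $M$ comes from Lemma \ref{Lemelem}(1) with $T=2$. Then $\lambda>0$ and $\lambda(t)\to0$. By \eqref{gap}, $\cN[v]\le g(e^v)$. The lateral boundary consists of edge points, since $\Psi'(0-)=-\infty$. Lemma \ref{Lemcomp}(1) gives
\begin{equation}\label{low}
 c(t,x)\ge e^{-\lambda(t)}\,U(|x-x_0|-t)\qquad\text{for a.a. }x.
\end{equation}

\step{5}{Proof of (2)}
As $|x|\to\infty$, both $\dist(x,K)$ and $\dist(x,\hat K)$ equal $|x|-h_K(x/|x|)+o(1)$. Put $y:=\dist(x,K)-t$. For large $t$, therefore, $c=0=U(y)$ a.e. where $y\ge\varepsilon$.

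Let $0<\delta<\varepsilon$. Apply \eqref{low} to finitely many points of $\{c_0>0\}$ that are $\delta$-dense in $K$. Use \eqref{up} for $y\ge-t/2$, and $c\le1$ for $y<-t/2$. As $t\to\infty$, this gives
\[
 U(y+\delta)-o(1)\le c\le U(y-3\delta)+o(1)\qquad\text{a.e. where }y\le-\varepsilon,
\]
uniformly in $x$. Since $U$ is uniformly continuous on $(-\infty,0]$ and $\delta$ is arbitrary, (2) follows.
\end{proof}

\begin{Remark}
Apart from the parallel with \cite{Zhigun}, the proof has the following precedents.
\begin{enumerate}
\item Subsolutions with a vertical edge moving at unit speed originate in \cite{ACMM06}. The logarithmic form of the diffusion operator was used for comparison principles in \cite{MS}.
\item The function $e^{\psi_0/\mu}$ is the Dirichlet heat profile that underlies the proof of \eqref{Bramson} in \cite{HNRR}. The exponent $\mu\ne1$ accounts for the different delay in dimension one.
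\item The sine profile goes back to \cite{BD}. Delays of order $t^{1/3}$ are known for time-dependent diffusivities \cite{FZ,NRR}. Here such a delay arises in an autonomous equation, from the finite speed of the support.
\item Step 2 adapts a sliding argument from \cite{BH}, which was applied to \eqref{KPP} in \cite{HNRR,Ducrot}. The barriers in Step 4 are a multiplicative variant of those in \cite{FM}.
\end{enumerate}
\end{Remark}

\appendix
\section{The wave profile}
The travelling waves of \eqref{FL} are due to \cite{CGSS}. We give a short proof of the properties used above, in the variables of \eqref{ODE}.

\begin{Lemma}\label{Lemwave}
Up to translation, \eqref{ODE} has exactly one nonzero maximal solution that has $\Psi\le0$ and tends to $(0,0)$ at $-\infty$. The function $\Psi$ is strictly decreasing, and $\Psi,\Psi',\Psi''$ decay exponentially at $-\infty$. If $k\le k_*$, then the solution is global and $\Psi(+\infty)=-\infty$. If $k>k_*$, then it ends at a finite point $y_*$, with $\Psi(y_*-)>-\infty$ and $\Psi'(y_*-)=-\infty$.
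\end{Lemma}
\begin{proof}
Extend $g$ smoothly beyond $1$. The linearisation at the origin is $\Psi'=-p$, $p'=g'(1)\Psi-sp$. Its determinant is $g'(1)<0$, so the origin is a saddle. Exactly one branch of the unstable manifold has $\Psi<0$, and on it $p,p'>0$ near $-\infty$. This gives uniqueness and exponential decay.

At a first zero of $p'$ we would have $(\Phi(p))''=-g'(e^\Psi)e^\Psi p>0$, which is impossible. So $p'>0$ throughout.

Let $k\le k_*$. At $p=q$ we would have $(\Phi(p))'=g(e^\Psi)-k<0$. Hence $p<q$, the solution is global, and $\Psi\to-\infty$.

Let $k>k_*$. By Lemma \ref{Lemdom}, $(\Phi(p))'\ge g(e^\Psi)-k_*$, which exceeds $m:=(k-k_*)/2$ once $\Psi$ is sufficiently negative. A global solution would have $\Psi\to-\infty$, and this contradicts $\Phi<1$. Hence the solution ends at a finite $y_*$, where $p\to\infty$. If $\Psi(y_*-)=-\infty$, then near $y_*$
\[
 m(y_*-y)\le1-\Phi(p(y))\le\frac1{2p(y)^2}.
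\]
Thus $p=-\Psi'$ is integrable up to $y_*$, a contradiction.
\end{proof}

\section{A local gradient bound}
The following lemma is proved by the doubling of variables of Ishii and Lions \cite{IL}.

\begin{Lemma}\label{Lemgrad}
For each $h\ge1$ there is $R=R(d,h)$ with the following property. Let $w\le0$ be a smooth solution of \eqref{eqw} in $[t_0-2R,t_0]\times\overline B_{3R}(x_0)$. If $|w(t,x)-w(t,\tilde x)|\le h$ there whenever $|x-\tilde x|\le1$, then $|\nabla w(t_0,x_0)|\le3h$.
\end{Lemma}
\begin{proof}
Let $R\ge4h$. The constants $C$ in this proof depend only on $d$.

\step{1}{Inequality at a maximum}
For $(\bar t,\bar x)\in[t_0-R,t_0]\times\overline B_R(x_0)$ put
\[
 \phi(t,x):=h\Big(\frac{|x-\bar x|^2}{R^2}+\frac{\bar t-t}R\Big).
\]
Let $\omega\in C([0,1])\cap C^2((0,1])$ satisfy $\omega(0)=0$, $\omega(1)\ge h$, $\omega'\ge1$ and $\omega''<0$. Suppose that
\begin{equation}\label{double}
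 w(t,\tilde x)-w(t,x)-\omega(|\tilde x-x|)-\phi(t,x)
\end{equation}
has a positive maximum over $\bar t-R\le t\le\bar t$, $|x-\bar x|\le R$, $|\tilde x-x|\le1$. At a maximum point, the hypothesis forces $t>\bar t-R$, $|x-\bar x|<R$ and $\rho:=|\tilde x-x|\in(0,1)$. With $e:=(\tilde x-x)/\rho$ we have
\[
 \tilde p:=\nabla w(t,\tilde x)=\omega'e,\qquad p:=\nabla w(t,x)=\tilde p-\nabla\phi,\qquad|\nabla\phi|\le\frac{2h}R\le\frac12.
\]

Complete $\tilde e_1:=e$ to an orthonormal basis $(\tilde e_i)$. Rotate it in the plane of $p$ and $\tilde p$ into a basis $(e_i)$ with $e_1=p/|p|$. Then $e_1\cdot e>0$ and $|e_i-\tilde e_i|\le2|\nabla\phi|/\omega'$. Set
\begin{alignat*}{2}
 \tilde b_1&:=W(\tilde p)^{-3/2}\tilde e_1,&\qquad b_1&:=-W(p)^{-3/2}e_1,\\
 \tilde b_i&:=W(\tilde p)^{-1/2}\tilde e_i,&b_i&:=W(p)^{-1/2}e_i\qquad\text{for }i\ge2.
\end{alignat*}
The Jacobian matrices of $\Phi$ at $p$ and $\tilde p$ are $\sum b_i\otimes b_i$ and $\sum\tilde b_i\otimes\tilde b_i$, respectively. Further, $((\tilde b_1-b_1)\cdot e)^2\ge1/(3\omega'^3)$, and the component of each $\tilde b_i-b_i$ orthogonal to $e$ has length at most $C|\nabla\phi|\omega'^{-3/2}$. The second derivative of \eqref{double} in each direction $(b_i,\tilde b_i)$ is nonpositive. Summing over $i$, we obtain
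\[
 \nabla\cdot\Phi(\nabla w)(t,\tilde x)-\nabla\cdot\Phi(\nabla w)(t,x)\le\frac{\omega''}{3\omega'^3}+C\frac{|\nabla\phi|^2}{\rho\,\omega'^2}+\frac{2dh}{R^2}.
\]
We also have $\partial_tw(t,\tilde x)-\partial_tw(t,x)\ge-h/R$ and $|H(\tilde p)-H(p)|\le2|\nabla\phi|$. The reaction term is smaller at $\tilde x$ than at $x$, since $w(t,\tilde x)>w(t,x)$. Hence \eqref{eqw} yields
\begin{equation}\label{ILineq}
 \frac{|\omega''|}{3\omega'^3}\le C\frac{|\nabla\phi|^2}{\rho\,\omega'^2}+C\frac hR.
\end{equation}

\step{2}{H\"older bound}
For $\omega=2h\sqrt\rho$, inequality \eqref{ILineq} gives $1/(6h^2)\le Ch/R$. This fails if $R$ is a large multiple of $h^3$. So \eqref{double} is nonpositive. Evaluating it at $(t,x)=(\bar t,\bar x)$, we find
\[
 w(\bar t,\tilde x)-w(\bar t,\bar x)\le2h|\tilde x-\bar x|^{1/2}
\]
for all $(\bar t,\bar x)\in[t_0-R,t_0]\times\overline B_R(x_0)$ and $|\tilde x-\bar x|\le1$.

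\step{3}{Lipschitz bound}
Take $(\bar t,\bar x)=(t_0,x_0)$ and $\omega=3h\rho-h\rho^{3/2}$, so that $\frac32h\le\omega'\le3h$. At a positive maximum, Step 2 gives $\phi\le2h\sqrt\rho$. Hence $|\nabla\phi|^2\le4h\phi/R^2\le8h^2\sqrt\rho/R^2$, and \eqref{ILineq} becomes
\[
 \frac1{108h^2\sqrt\rho}\le\frac{Ch}{R\sqrt\rho}.
\]
This again fails if $R$ is a large multiple of $h^3$. Therefore $w(t_0,\tilde x)-w(t_0,x_0)\le3h|\tilde x-x_0|$ for $|\tilde x-x_0|\le1$, which proves the claim.
\end{proof}

\end{document}
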